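\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hol}{Hol}

\begin{document}

\title[Failure of approximation by odd polynomials]{A short proof of the failure of approximation by odd polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mashreghi, Paris\'e and Ransford showed that, in a Hilbert space of holomorphic functions on the unit disk in which polynomials are dense, an odd function need not be a limit of odd polynomials. We give a short proof. The space is defined by one formula, its monomials have norm at most $1$, and the odd function is $z+3z^3+5z^5+\cdots$.
\end{abstract}

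\maketitle

\section{Introduction and statement of results}\label{S:intro}

Let $\DD$ be the open unit disk, and let $\hol(\DD)$ be the space of holomorphic functions on $\DD$, with the topology of locally uniform convergence. By a \emph{Hilbert holomorphic function space on $\DD$} we mean a linear subspace of $\hol(\DD)$ with a Hilbert-space norm, such that convergence in norm implies convergence in $\hol(\DD)$.

In the Hardy, Bergman and Dirichlet spaces, the Taylor series of each function converges in norm, and so every odd function is a limit of odd polynomials. Density of the polynomials is not by itself enough to ensure this.

\begin{theorem}\label{T:main}
There is a Hilbert holomorphic function space $H$ on $\DD$ with the following properties:
\begin{itemize}
\item the polynomials form a dense subspace of $H$,
\item the odd function $h(z):=z+3z^3+5z^5+\cdots$ belongs to $H$, but is not a limit in $H$ of odd polynomials,
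\item $\|z^k\|_H\le1$ for all $k\ge0$.
\end{itemize}
\end{theorem}

This contains the main theorem of Mashreghi, Paris\'e and Ransford \cite[Theorem~1.1]{MPR22}. There the odd function is not specified, and the last estimate reads $\|z^k\|_H\le1+\omega_k$, where $(\omega_k)$ is any prescribed positive sequence with $\sum_k1/\omega_k<\infty$. Here one space serves for all such sequences.

Our purpose is to give a simple proof. It appears in \S\ref{S:proof}, and uses only the completeness of $\ell^2$ and the triangle inequality. A variant is treated in \S\ref{S:variation}. The rest of this section describes earlier work and an application.

In the language of basis theory, the monomials in $H$ form a Markushevich basis that is not strong. Examples of such bases in Hilbert space were given by Markus \cite{Ma70}, by Dovbysh and Nikol'skii \cite{DN76}, and by Dovbysh, Nikol'skii and Sudakov \cite{DNS77}. The proof in \cite{MPR22} starts from one attributed to W.~B.~Johnson \cite[Proposition~1.34]{HMVZ08}. It checks biorthogonality and the completeness of both systems, transfers the basis to the disk, constructs a vector separating an odd function from the odd monomials, and finally adjusts the parameters to fit $(\omega_k)$. Tselishchev \cite{Ts24} has given another explicit basis, with sharp norm bounds, to which the same transfer can be applied. Recently, by a much longer argument, Ransford \cite{Ra26} obtained a de Branges--Rovnyak space in which the polynomials are dense, the monomials are bounded, and some function lies outside the closed span of its Taylor partial sums. In particular, we claim no novelty for the boundedness of the monomials.

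From \cite{MPR22} we keep the idea of defining the norm by a change of coordinates, and our coordinates have the same triangular shape as Johnson's. The simplification comes from two changes. First, we couple the Taylor coefficients of indices $n$ and $3n$, instead of neighbouring ones. The coupling can then have constant coefficients, so the bound on the monomials is immediate and there are no parameters to adjust. Second, we rule out approximation by looking at the largest coefficient of an odd polynomial, so neither a dual system nor a separating vector is needed.

The applications to summability in \cite{MPR22} now hold for an explicit function. We write $s_k(h)$ for the Taylor partial sums of $h$, and $h_r(z):=h(rz)$ for its dilates.

\begin{corollary}
In the space $H$ of Theorem~\ref{T:main}, the function $h$ does not belong to the closed linear span of
$\{s_k(h):k\ge0\}\cup\{h_r:0<r<1\}$.
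\end{corollary}

\begin{proof}
Each $s_k(h)$ is an odd polynomial. As the monomials are bounded, the Taylor series of $h_r$ converges absolutely in $H$, so $h_r$ is a limit in $H$ of odd polynomials. Thus the span in question lies in the closure of the odd polynomials, which does not contain $h$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Throughout this section, $n$ runs over the \emph{odd} positive integers, and $\ell^2$ is indexed by these integers.

\begin{proof}[Proof of Theorem~\ref{T:main}]
To each $f(z)=\sum_{k\ge0}a_kz^k$ in $\hol(\DD)$ we attach the \emph{coordinates}
\begin{equation}\label{E:coords}
u_n:=a_n/n^2,\qquad v_n:=a_{n-1}+3a_n-a_{3n}.
\end{equation}
Let $H$ be the set of those $f$ for which
\[
\|f\|^2:=\sum_n\bigl(|u_n|^2+|v_n|^2\bigr)<\infty.
\]

Given any $(u,v)\in\ell^2\oplus\ell^2$, the equations \eqref{E:coords} have the unique solution
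\begin{equation}\label{E:inverse}
a_n=n^2u_n,\qquad a_{n-1}=v_n-3n^2u_n+9n^2u_{3n}.
\end{equation}
It satisfies
\begin{equation}\label{E:growth}
|a_k|\le13(k+1)^2\|(u,v)\|\quad(k\ge0),
\end{equation}
so $\sum_ka_kz^k$ belongs to $\hol(\DD)$ and depends continuously on $(u,v)$. Hence $f\mapsto(u,v)$ is a linear isometry of $H$ onto $\ell^2\oplus\ell^2$, and $H$ is a Hilbert holomorphic function space. By \eqref{E:coords} and \eqref{E:inverse}, the polynomials correspond exactly to the finitely supported pairs $(u,v)$, so they form a dense subspace of $H$.

The function $h(z)=\sum_nnz^n$ has coordinates $u_n=1/n$ and $v_n=0$, so $h\in H$. Let $p(z)=\sum_na_nz^n$ be an odd polynomial, and choose an odd $m$ for which $|a_m|$ is largest. Among the coordinates of $p-h$ are $a_1-1$ and $3a_m-a_{3m}$, and we have $|3a_m-a_{3m}|\ge2|a_m|\ge2|a_1|$. Therefore
\begin{equation}\label{E:distance}
\|p-h\|\ge\max\bigl\{|a_1-1|,\,2|a_1|\bigr\}\ge2/3,
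\end{equation}
and $h$ is not a limit of odd polynomials.

Finally, by \eqref{E:coords}, each monomial $z^k$ has at most three non-zero coordinates, of moduli at most $1$, $3$ and $1$. So $\|z^k\|\le4$, and the norm $\|\cdot\|_H:=\|\cdot\|/4$ has all the required properties.
\end{proof}

\begin{remark}
One can see explicitly how the even powers help. Truncating the coordinates of $h$ at $N$ gives the polynomial
\[
p_N(z)=\sum_{n\le N}nz^n-3\sum_{N/3<n\le N}nz^{n-1},
\]
for which $\|p_N-h\|^2=\sum_{n>N}1/n^2\to0$. The first sum is $s_N(h)$. It violates the recurrence $a_{3n}=3a_n$ for $N/3<n\le N$, and the second sum cancels the resulting error.
\end{remark}

\section{A variation}\label{S:variation}

Let $\widehat f(k)$ denote the $k$-th Taylor coefficient of $f$, and let $\supp\widehat f$ be the set of $k\in\ZZ^+$ at which it is non-zero. The space built in \cite{MPR22} also satisfies $|\widehat f(k)|\le\|f\|$, although this is not part of the theorem stated there. Moreover, \cite[Theorem~3.1]{MPR22} replaces the odd integers by more general sets, by relabelling the monomials. A similar relabelling recovers both features from our example, with the hypothesis $\sum_k1/\omega_k<\infty$ weakened to $\omega_k\to\infty$. For sharp bounds on the product of the norms of basis vectors and their coefficient functionals, see \cite{Ts24}.

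\begin{theorem}
Let $I$ be an infinite subset of $\ZZ^+$ with infinite complement, and let $(\omega_k)_{k\ge0}$ be a positive sequence tending to infinity. Then there is a Hilbert holomorphic function space $K$ on $\DD$ with the following properties:
\begin{itemize}
\item the polynomials form a dense subspace of $K$,
\item some $F\in K$ with $\supp\widehat F\subset I$ is not a limit in $K$ of polynomials $P$ with $\supp\widehat P\subset I$,
\item $\|z^k\|_K\le1+\omega_k$ and $|\widehat f(k)|\le\|f\|_K$ for all $k\ge0$ and $f\in K$.
\end{itemize}
\end{theorem}

\begin{proof}
Give $H$ the norm $\|\cdot\|$ of \S\ref{S:proof}, and put $C_k:=13(k+1)^2$. Choose integers $0\le m_0<m_1<\cdots$ such that $\omega_{m_k}\ge4C_k$, and such that $m_k\in I$ precisely when $k$ is odd. Let $M$ be the closed span, in the Hardy space $H^2$, of the monomials other than the $z^{m_k}$. For $(f,g)\in H\oplus M$, set
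\[
J(f,g)(z):=\sum_{k\ge0}\frac{\widehat f(k)}{C_k}z^{m_k}+g(z).
\]
By \eqref{E:growth}, every coefficient of $J(f,g)$ has modulus at most $\|(f,g)\|$. Thus $J$ is a continuous linear injection of $H\oplus M$ into $\hol(\DD)$. Let $K$ be its range, normed so that $J$ is an isometry.

The polynomials are the images of the pairs of polynomials, so they form a dense subspace of $K$. We have $\|z^{m_k}\|_K=C_k\|z^k\|\le\omega_{m_k}$, and all other monomials have norm $1$. Lastly, $F:=J(h,0)$ satisfies $\supp\widehat F\subset I$. Any polynomial $P$ with $\supp\widehat P\subset I$ has the form $J(p,g)$ with $p$ an odd polynomial, and then $\|P-F\|_K\ge\|p-h\|\ge2/3$ by \eqref{E:distance}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DN76}
L.~N. Dovbysh and N.~K. Nikol'skii.
\newblock Two methods for avoiding hereditary completeness.
\newblock {\em Zap. Nauchn. Sem. LOMI}, 65:183--188, 1976.

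\bibitem{DNS77}
L.~N. Dovbysh, N.~K. Nikol'skii, and V.~N. Sudakov.
\newblock How good can a nonhereditary family be?
\newblock {\em Zap. Nauchn. Sem. LOMI}, 73:52--69, 1977.

\bibitem{HMVZ08}
P.~H\'{a}jek, V.~Montesinos~Santaluc\'{\i}a, J.~Vanderwerff, and V.~Zizler.
\newblock {\em Biorthogonal systems in {B}anach spaces}.
\newblock CMS Books in Mathematics, vol.~26. Springer, New York, 2008.

\bibitem{Ma70}
A.~S. Markus.
\newblock The problem of spectral synthesis for operators with point spectrum.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 34:662--688, 1970.

\bibitem{MPR22}
J.~Mashreghi, P.-O. Paris\'e, and T.~Ransford.
\newblock Failure of approximation of odd functions by odd polynomials.
\newblock {\em Constr. Approx.}, 56:35--43, 2022. arXiv:2006.16871.

\bibitem{Ra26}
T.~Ransford.
\newblock A pathological de {B}ranges--{R}ovnyak space.
\newblock Preprint, arXiv:2606.09807, 2026.

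\bibitem{Ts24}
A.~Tselishchev.
\newblock Almost {A}uerbach, {M}arkushevich and {S}chauder bases in {H}ilbert and {B}anach spaces.
\newblock arXiv:2406.16467, 2024.

\end{thebibliography}

\end{document}
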